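\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\NTS}{N_{\mathtt{TS}}}
\newcommand{\Nboot}{N_{\mathtt{boot}}}
\newcommand{\ZEROS}{\mathtt{ZEROS}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{Thompson Sampling is Incentive-Compatible:\\
{\Large A Short Proof via Sample Averages}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{incentivized exploration}, a bandit algorithm recommends arms to self-interested agents, who must be willing to comply. The main theorem of Sellke and Slivkins says that Thompson Sampling meets this requirement after a warm start of $C\eps^{-2}\ln(1/\delta)$ samples per arm, where $\eps$ and $\delta$ depend on the prior and $C$ is a large constant. Their proof uses a concentration theory for posteriors and the FKG inequality.

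We give a half-page proof that uses neither and yields $C=1$. It rests on an exact identity: an agent's incentive equals her incentive under a fully informed planner, minus the selection bias of a sample average. Sample averages also shorten the proof of the Sellke--Slivkins bound on the time needed to collect the warm start. Finally, an example shows that the warm-start size is tight up to a constant factor when the samples are supplied exogenously.
\end{abstract}

\section{Introduction}

A recommendation platform learns about a product only when someone tries it. Each user wants a good product now, and has little reason to try an uncertain one for the benefit of later users. The platform cannot give orders. Its only leverage is that it has seen the earlier outcomes and the user has not.

\emph{Incentivized exploration} \cite{KMP,MSS} models this situation as a multi-armed bandit problem with a common prior. The algorithm must be \emph{Bayesian incentive-compatible} (BIC): an agent who sees only her own recommendation should not gain by choosing another arm. Early BIC algorithms were built for the purpose, and paid a prior-dependent multiplicative factor in regret. Sellke and Slivkins \cite{SS} showed that, for independent priors, ordinary Thompson Sampling \cite{Thompson} is BIC once every arm has been sampled enough times. This is their main theorem, and it is the reason that incentives cost only an additive term in Bayesian regret.

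Their proof compares Thompson Sampling with a planner who knows the best arm. The FKG inequality gives that planner a positive incentive margin. Most of the work is in bounding the error of the posterior mean. A Chernoff bound is transferred from the sample average to a posterior sample. It is then converted to exponential moments, passed to the posterior mean, and converted back to tails. Finally, the tails are integrated over a rare event \cite[Lemma 2.1, Appendices B.2 and B.4]{SS}.\footnote{Numbering follows the arXiv version of \cite{SS} in which Thompson Sampling is analyzed in Section 3.} The extensions to combinatorial semi-bandits \cite{HNSW} and linear bandits \cite{Sellke} bound the error in the same way. The general analysis of Kalvit, Slivkins and Gur \cite{KSG} also relies on concentration of posterior samples. We know of no earlier proof that avoids posterior concentration.

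\xhdr{Our results: Thompson Sampling.}
We prove \cite[Theorem 3.1]{SS} at full strength, with its unspecified constant equal to $1$ (Theorem~\ref{thm:main}). Besides Jensen's inequality, the proof uses two classical facts about a single real random variable. Both are proved in a few lines in Section~\ref{sec:prelim}.

\xhdr{Our results: the warm start.}
Two further results are independent of the main proof. We recover the bound of \cite[Theorem 4.6]{SS} on the time to collect the samples, using a variant of their algorithm with a much shorter analysis (Theorem~\ref{thm:sampling}). We also show that Theorem~\ref{thm:main} loses only a constant factor in the worst case (Theorem~\ref{thm:LB}).

\xhdr{Our techniques.}
We work with the sample average instead of the posterior mean. The sample average is a function of the history, so it has the same joint law with Thompson Sampling's choice as with the best arm. Unlike the posterior mean, it is also unbiased given the true means, so conditioning on the best arm introduces no bias. Together these facts give the identity \eqref{eq:identity}. Its only error term involves an average of conditionally independent coin flips, which one application of Jensen's inequality controls. The whole chain of posterior estimates thus disappears. The FKG inequality disappears as well, because only the mean of the recommended arm links the two quantities that we need to correlate.

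Several ingredients are borrowed. The comparison with a fully informed planner is from \cite{SS}. Exchanging the chosen arm and the best arm inside a function of the history is the device of Russo and Van Roy \cite{RVR}, who apply it to confidence bounds. A similar symmetry, followed by a triangle inequality, appears in \cite[Appendix B.2]{SS}. Bounding selection bias through exponential moments is standard \cite{BLM,RZ}. Our contribution is to combine the exchange with unbiasedness and apply it directly to the incentive constraint.

\xhdr{Further discussion.}
We do not revisit the results of \cite{SS} on equal prior means, monotonicity over time, or lower bounds on sampling time. Their question of whether the warm start can be polynomial in the inverse prior variance is not settled here.

\xhdr{Map of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:TS} contain the complete proof of the main theorem. Section~\ref{sec:sampling} collects the initial samples, and Section~\ref{sec:LB} gives the lower bound.

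\section{Preliminaries}\label{sec:prelim}

\textbf{Problem formulation.}
The model is that of \cite{SS}. There are $K\ge2$ arms, whose mean rewards $\mu_1,\dots,\mu_K\in[0,1]$ are drawn independently from known priors. Given $\mu=(\mu_1,\dots,\mu_K)$, let $X_{i,n}$, for $i\in[K]$ and $n\ge1$, be independent Bernoulli variables with means $\mu_i$. The $n$-th play of arm $i$ returns the \emph{sample} $X_{i,n}$. The algorithm's own randomness is independent of the means and the samples.

In round $t$ the algorithm recommends an arm $A_t$ to a new agent. All probabilities refer to the process in which earlier recommendations were followed. Round $t$ is \emph{BIC} if
\[
\E[\mu_i-\mu_j\mid A_t=i]\ge0\qquad\text{for all $i\neq j$ with }\Pr[A_t=i]>0.
\]
An algorithm is BIC if all its rounds are.

\xhdr{Conventions.}
Write $\mu_i^0=\E[\mu_i]$ and number the arms so that $\mu_1^0\ge\dots\ge\mu_K^0$. The best arm $A^*$ is the smallest index maximizing $\mu_i$. As in \cite{SS}, we assume \emph{pairwise non-dominance}: $\Pr[\mu_j<\mu_i^0]>0$ for all $i\ne j$. Then each arm $i$ is strictly best with positive probability, since this happens whenever $\mu_i\ge\mu_i^0>\max_{j\ne i}\mu_j$. The assumption serves only to keep the bounds below finite.

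\xhdr{Thompson Sampling.}
Let $\mF_t$ be generated by the arms and rewards before round $t$. Thompson Sampling draws $A_t$, using fresh randomness, so that
\begin{equation}\label{eq:TS}
\Pr[A_t=i\mid\mF_t]=\Pr[A^*=i\mid\mF_t]\qquad\text{for all }i.
\end{equation}

\xhdr{Tools.}
The first tool is Hoeffding's lemma \cite{Hoeffding}. If $X$ is Bernoulli with mean $x$, then
\begin{equation}\label{eq:hoeffding}
\E\big[e^{s(X-x)}\big]\le e^{s^2/8}\qquad\text{for all }s\in\mathbb R.
\end{equation}
Indeed, the logarithm of the left side and its first derivative vanish at $s=0$. Its second derivative is $y(1-y)\le1/4$, where $y=xe^s/(1-x+xe^s)$.

The second is Chebyshev's association inequality. If $X$ is a real random variable and $f,g$ are bounded non-decreasing functions, then
\begin{equation}\label{eq:cheb}
\E[f(X)g(X)]\ge\E[f(X)]\,\E[g(X)].
\end{equation}
To see this, take the expectation of $(f(X)-f(X'))(g(X)-g(X'))\ge0$, where $X'$ is an independent copy of $X$.

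\section{Incentives under Thompson Sampling}\label{sec:TS}

The size of the warm start depends on two parameters of the prior:
\[
\eps=\min_{i\ne j}\E[(\mu_i-\mu_j)_+]
\qquad\text{and}\qquad
\delta=\min_i\Pr[A^*=i].
\]

\begin{theorem}\label{thm:main}
Let $\mathtt{ALG}$ be a bandit algorithm that almost surely collects at least $N$ samples of each arm within a fixed number $T_0$ of rounds, where $N$ is an integer with
\[
N\ge \NTS:=\eps^{-2}\ln(1/\delta).
\]
Run $\mathtt{ALG}$ for $T_0$ rounds and Thompson Sampling afterwards. Then for all $t>T_0$ and $i\ne j$,
\begin{equation}\label{eq:main}
\E[\mu_i-\mu_j\mid A_t=i]\;\ge\;\eps-\sqrt{\frac{\ln(1/\delta)}{N}}\;\ge\;0.
\end{equation}
In particular, if $\mathtt{ALG}$ is BIC, then so is the combined algorithm.
\end{theorem}

\begin{remark}
The refinements in \cite[Remarks 3.3 and 3.4]{SS} are included. Taking $N\ge4\NTS$ gives a margin of $\eps/2$, and \eqref{eq:main} holds whether or not $\mathtt{ALG}$ is BIC.
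\end{remark}

\begin{remark}
Steps 1 and 2 below do not use independence of the priors. So for correlated priors with $\delta>0$, the theorem holds with $\eps$ replaced by $\min_{i\ne j}\E[\mu_i-\mu_j\mid A^*=i]$, if this is positive. A guarantee of this form, with an unspecified constant, is due to \cite[Theorem 1]{KSG}.
\end{remark}

\subsection{Proof}

Fix $t>T_0$ and $i\ne j$. Define the gap, its estimate from the first $N$ samples, and the error:
\[
D=\mu_i-\mu_j,\qquad
\bar D=\frac1N\sum_{n=1}^N(X_{i,n}-X_{j,n}),\qquad
Z=\bar D-D.
\]

\xhdr{Step 1: an identity.}
These samples are almost surely observed by time $T_0$, so $\bar D$ is determined by $\mF_t$. By \eqref{eq:TS}, the pairs $(\bar D,A_t)$ and $(\bar D,A^*)$ have the same law. In particular, $\Pr[A_t=i]\ge\delta$. Since $\E[\bar D\mid\mu]=D$ and $A^*$ is a function of $\mu$,
\[
\E[\bar D\mid A_t=i]=\E[\bar D\mid A^*=i]=\E[D\mid A^*=i].
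\]
Writing $b=\E[Z\mid A_t=i]$ for the selection bias, we get
\begin{equation}\label{eq:identity}
\E[D\mid A_t=i]=\E[D\mid A^*=i]-b.
\end{equation}

\xhdr{Step 2: the bias is small.}
Given $\mu$, the variable $NZ$ is a signed sum of $2N$ independent centered Bernoulli variables. By Jensen's inequality and \eqref{eq:hoeffding}, for every real $s$,
\[
\delta\, e^{sb}\le\Pr[A_t=i]\;\E[e^{sZ}\mid A_t=i]\le\E[e^{sZ}]\le e^{s^2/(4N)}.
\]
Taking $s=2Nb$ gives $Nb^2\le\ln(1/\delta)$.

\xhdr{Step 3: the gap is large.}
Let $W$ be the event that $i$ is the best arm once arm $j$ is removed, with the same tie-breaking. Then $W\supseteq\{A^*=i\}$ and $D\,\one_{\{A^*=i\}}=D_+\one_W$. (The two events agree when $D>0$, and both sides vanish otherwise.) Given $\mu_i$, the variables $D_+$ and $\one_W$ depend on disjoint sets of arms, so they are independent. Their conditional means are non-decreasing in $\mu_i$. Hence, by \eqref{eq:cheb},
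\[
\E[D\,\one_{\{A^*=i\}}]
=\E\big[\,\E[D_+\mid\mu_i]\,\Pr[W\mid\mu_i]\,\big]
\ge\E[D_+]\,\Pr[W]\ge\eps\Pr[A^*=i].
\]
So $\E[D\mid A^*=i]\ge\eps$. Substituting this and Step 2 into \eqref{eq:identity} proves \eqref{eq:main}. \qed

\section{Collecting the Warm Start}\label{sec:sampling}

We now construct a BIC algorithm that can serve as $\mathtt{ALG}$. The design is that of \cite[Section 4]{SS}, which builds on hidden exploration \cite{MSS}. A new arm is first tried after a run of zero rewards on the earlier arms. Its exploration probability then grows geometrically, paid for by a policy obtained from a zero-sum game.

Our change is to play this game on fresh sample averages and read off the monotonicity of the policy from the saddle point. A single lemma then replaces the posterior estimates, undominated strategies and artificial-data couplings of \cite[Appendices B.3, C.1 and C.2]{SS}.

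\xhdr{Parameters.}
For a distribution $q\in\Delta_{j-1}$ on the arms $1,\dots,j-1$ and a vector $y$, write $y_q=\sum_{i<j}q_iy_i$. Let $\ZEROS_{j,n}$ be the event that the first $n$ samples of every arm $i<j$ are $0$. Following \cite{SS}, put
\begin{align*}
G&=\min_{j\ge2}\ \min_{q\in\Delta_{j-1}}\E[(\mu_j-\mu_q)_+],\\
\Nboot&=\min\big\{n:\ \E[\mu_j-\mu_i\mid\ZEROS_{j,n}]>0\text{ for all }i<j\big\}.
\end{align*}
Abbreviate $\ZEROS_j=\ZEROS_{j,\Nboot}$ and $p=\Pr[\ZEROS_K]$. Pairwise non-dominance gives $G,p>0$. It also gives $\Nboot<\infty$, since a long run of zeros drives a posterior mean to the bottom of the prior's support. Moreover $G\le\E[(\mu_2-\mu_1)_+]\le1/2$, because $\mu_2^0\le\mu_1^0$. Fix an integer $N\ge\max(\Nboot,2G^{-2})$ and set $\lambda=G/2$.

\xhdr{Tests.}
Let $Y_i$ be the average of samples $N+1,\dots,2N$ of arm $i$. A \emph{test} for arm $j$ is a function $\phi:\{0,\frac1N,\dots,1\}^j\to[0,1]$, evaluated at $Y=(Y_1,\dots,Y_j)$. It is \emph{suitable given} an event $S$ if
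\begin{equation}\label{eq:suitable}
\E[(\mu_j-\mu_i)\,\phi(Y)\mid S]\ge
\begin{cases}\lambda&\text{for }i<j,\\ 0&\text{for }i>j.\end{cases}
\end{equation}

\xhdr{The algorithm.}
A \emph{phase} recommends one arm for $2N$ rounds. Let $u_1=\lambda p/2$ and $u_{s+1}=\min(1,(1+\lambda)u_s)$, and let $m$ be the first index with $u_m=1$.

Start with a phase of arm $1$, and then treat $j=2,\dots,K$ in turn. Take tests $\phi$ and $\phi_0$ for arm $j$ that are suitable given the sure event and given $\ZEROS_j$, respectively. Draw fresh independent uniform variables $U,V\in[0,1]$, and define
\begin{align*}
B_0&=\ZEROS_j,\\
B_1&=\{U\le u_1\}\ \cup\ \big(\{U>u_1,\ V<\phi_0(Y)\}\cap\ZEROS_j\big),\\
B_{s+1}&=\{u_s<U\le u_{s+1}\}\ \cup\ \{U\le u_s,\ V<\phi(Y)\}\qquad(1\le s<m).
\end{align*}
Run phases $s=0,\dots,m$. In phase $s$, recommend arm $j$ if $B_s$ holds. Otherwise \emph{exploit}: recommend an arm with the largest posterior mean, given all that the algorithm knows at the start of the phase.

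\begin{lemma}\label{lem:alg}
Given suitable tests, the algorithm is well defined, is BIC, and samples every arm at least $2N$ times.
\end{lemma}

\begin{proof}
By induction, every arm $i<j$ has $2N$ samples when the phases for $j$ begin. Arm $j$ has $2N$ samples after phase $0$ on the event $\ZEROS_j$, and after phase $s\ge1$ on the event $\{U\le u_s\}$. So $Y$ is known whenever it is needed to decide $B_s$. Since $u_m=1$, the induction continues.

On the complement of $B_s$ the algorithm exploits, which contributes non-negatively to every incentive constraint. It therefore suffices to show that $\E[(\mu_j-\mu_i)\one_{B_s}]\ge0$ for all $i\ne j$. Note that $U,V$ are independent of the means and the samples, and that the unions above are disjoint.

Let $i<j$. For $B_0$ the claim follows from the definition of $\Nboot$. For the other events, \eqref{eq:suitable} and $\mu_j-\mu_i\ge-1$ give
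\begin{align*}
\E[(\mu_j-\mu_i)\one_{B_1}]&\ge-u_1+(1-u_1)\,p\lambda\ge0,\\
\E[(\mu_j-\mu_i)\one_{B_{s+1}}]&\ge-(u_{s+1}-u_s)+u_s\lambda\ge0.
\end{align*}
Now let $i>j$. The parts of $B_s$ that involve a test contribute non-negatively by \eqref{eq:suitable}. The other parts are independent of $(\mu_i,\mu_j)$, and $\mu_j^0\ge\mu_i^0$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $j\ge2$, and let $S$ be the sure event or $\ZEROS_j$. Then some test for arm $j$ is suitable given $S$.
\end{lemma}

\begin{proof}
Write $\E_S=\E[\,\cdot\mid S]$. Conditioning on $\ZEROS_j$ reweights the prior of each arm $i<j$ by the non-increasing function $(1-x)^{\Nboot}$. The means stay independent, and $\mu_j,\dots,\mu_K$ keep their laws. By \eqref{eq:cheb}, each $\mu_i$ with $i<j$ becomes stochastically smaller. So for either choice of $S$ we have $\E_S[(\mu_j-\mu_q)_+]\ge G$ for all $q\in\Delta_{j-1}$. The law of $Y$ given $\mu$ is unchanged, because $S$ involves only the first $N$ samples.

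By von Neumann's minimax theorem, a bilinear function on a product of two nonempty polytopes has a saddle point. Let $(\phi,q)$ be one for $\E_S[(Y_j-Y_q)\phi(Y)]$, where the test $\phi$ maximizes and $q\in\Delta_{j-1}$ minimizes. Since $\phi$ is a best response to $q$, it equals $1$ where $y_j>y_q$ and $0$ where $y_j<y_q$, after a change at points of probability zero. Since $q$ is a best response to $\phi$, every $i<j$ satisfies
\[
\E_S[(Y_j-Y_i)\phi(Y)]\ge\E_S[(Y_j-Y_q)_+]\ge\E_S[(\mu_j-\mu_q)_+]\ge G.
\]
The middle step is Jensen's inequality given $\mu$. The error $(Y_j-Y_i)-(\mu_j-\mu_i)$ has second moment at most $1/(2N)$. Replacing $Y_j-Y_i$ by $\mu_j-\mu_i$ on the left thus costs at most $(2N)^{-1/2}\le G/2$. This proves \eqref{eq:suitable} for $i<j$.

The threshold form makes $\phi$ non-decreasing in $y_j$. Also, $Y_j$ is stochastically increasing in $\mu_j$, and the other coordinates of $Y$ are independent of $(\mu_j,Y_j)$. So $\E_S[\phi(Y)\mid\mu_j]$ is non-decreasing in $\mu_j$. For $i>j$, \eqref{eq:cheb} now gives
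\[
\E_S[\mu_j\phi(Y)]\ge\mu_j^0\,\E_S[\phi(Y)]\ge\mu_i^0\,\E_S[\phi(Y)]=\E_S[\mu_i\phi(Y)].\qedhere
\]
\end{proof}

\xhdr{The resulting bound.}
The algorithm runs $1+(K-1)(m+1)$ phases, where $m=1+\lceil\ln(2/(\lambda p))/\ln(1+\lambda)\rceil$. The two lemmas therefore give the following.

\begin{theorem}\label{thm:sampling}
For every integer $N\ge\max(\Nboot,2G^{-2})$, the algorithm above is BIC and collects at least $N$ samples of each arm in a fixed number of rounds, which is
\[
O\big(KN\,G^{-1}\ln(G^{-1}p^{-1})\big).
\]
\end{theorem}

This is the bound that \cite[Theorem 4.6]{SS} proves for the original algorithm. That theorem requires $N\ge CG^{-2}\ln(1/G)$, for a large constant $C$, in place of $N\ge2G^{-2}$.

\section{A Lower Bound on the Warm-Start Size}\label{sec:LB}

One might hope to replace Step 2 by a variance bound and drop the factor $\ln(1/\delta)$. The following example rules this out. It concerns exogenous samples, which \eqref{eq:main} allows, and makes no claim about warm starts collected by BIC algorithms.

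\begin{theorem}\label{thm:LB}
For every $K\ge12$ and $\gamma\in(0,1/8]$, there are independent, pairwise non-dominant priors with $\eps\in[\gamma/2,\gamma]$ and $\delta\in[2^{-K},2^{1-K}]$ that have the following property. If Thompson Sampling starts from exactly $N\le\NTS/3000$ samples of each arm, then its first round is not BIC.
\end{theorem}

\begin{proof}
Each arm has a high and a low value. For $i<K$, let $\mu_i=\frac12\pm2\gamma$ with equal probabilities. Let $\mu_K=\frac12+3\gamma$ with probability $\rho=2^{-K/2}$, and $\mu_K=\frac12-\gamma$ otherwise. Every low value lies below every prior mean, so pairwise non-dominance holds.

The possible values of $\E[(\mu_i-\mu_j)_+]$ for $i\neq j$ are $\gamma$, $\frac12(1+5\rho)\gamma$ and $\frac32(1-\rho)\gamma$. Also, $\Pr[A^*=i]=(1-\rho)2^{-i}$ for $i<K$, and $\Pr[A^*=K]\ge\rho$. This gives the stated ranges for $\eps$ and $\delta$. It follows that $\NTS\le3K/\gamma^2$, and so $\gamma^2N\le K/1000$.

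Implement Thompson Sampling by recommending the best arm $A$ of a posterior draw $\tilde\mu$. Unconditionally, $\tilde\mu$ is distributed according to the prior. Arm $K$ is recommended in two cases. The first is the event $H$ that $\tilde\mu_K$ is high, which has probability $\rho$ and is independent of $\mu_1$. The second is that all coordinates of $\tilde\mu$ are low, which has probability at most $2^{1-K}=2\rho^2$.

Let $R$ be the likelihood ratio, high against low, of the $N$ samples of arm $K$. The posterior probability that $\mu_K$ is high equals $\rho R/(\rho R+1-\rho)\le2\rho R$. Moreover,
\[
\E[R\mid\mu_K\text{ high}]=\Big(1+\frac{16\gamma^2}{1/4-\gamma^2}\Big)^N\le e^{70\gamma^2N}\le2^{K/6}.
\]
Hence $\Pr[H,\ \mu_K\text{ high}]\le2\rho^2\,2^{K/6}$. Using $\mu_K-\mu_1\le5\gamma$ in the second case, we obtain
\begin{align*}
\E[(\mu_K-\mu_1)\one_{\{A=K\}}]
&\le-\gamma\rho+4\gamma\Pr[H,\ \mu_K\text{ high}]+10\gamma\rho^2\\
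&\le\gamma\rho\,\big(-1+8\cdot2^{-K/3}+10\cdot2^{-K/2}\big),
\end{align*}
which is negative for $K\ge12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{HNSW}
X.~Hu, D.~D.~Ngo, A.~Slivkins, and Z.~S.~Wu.
Incentivizing combinatorial bandit exploration.
In \emph{NeurIPS}, 2022. arXiv:2206.00494.

\bibitem{KSG}
A.~Kalvit, A.~Slivkins, and Y.~Gur.
Incentivized exploration via filtered posterior sampling.
arXiv:2402.13338, 2024.

\bibitem{KMP}
I.~Kremer, Y.~Mansour, and M.~Perry.
Implementing the ``wisdom of the crowd''.
\emph{Journal of Political Economy}, 122(5), 2014.

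\bibitem{MSS}
Y.~Mansour, A.~Slivkins, and V.~Syrgkanis.
Bayesian incentive-compatible bandit exploration.
\emph{Operations Research}, 68(4), 2020. arXiv:1502.04147.

\bibitem{RVR}
D.~Russo and B.~Van Roy.
Learning to optimize via posterior sampling.
\emph{Mathematics of Operations Research}, 39(4), 2014.

\bibitem{RZ}
D.~Russo and J.~Zou.
How much does your data exploration overfit? Controlling bias via information usage.
arXiv:1511.05219, 2015.

\bibitem{Sellke}
M.~Sellke.
Incentivizing exploration with linear contexts and combinatorial actions.
In \emph{ICML}, 2023. arXiv:2306.01990.

\bibitem{SS}
M.~Sellke and A.~Slivkins.
The price of incentivizing exploration: A characterization via Thompson sampling and sample complexity.
\emph{Operations Research}, 71(5):1706--1732, 2023. arXiv:2002.00558.

\bibitem{Thompson}
W.~R.~Thompson.
On the likelihood that one unknown probability exceeds another in view of the evidence of two samples.
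\emph{Biometrika}, 25:285--294, 1933.

\end{thebibliography}

\end{document}
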